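\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\WF}{{\rm WF}^{\rm geo}}
\newcommand{\AZ}{{\rm AZ}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\St}{{\rm St}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dBV}{d_{BV,G}^{(n)}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sF}{\mathsf{F}}
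\newcommand{\sM}{\mathsf{M}}
\newcommand{\sV}{\mathsf{V}}

\begin{document}

\title[An exact formula for genuine wavefront sets]{An exact formula for geometric wavefront sets of Iwahori-spherical representations of classical covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For tame covers of split groups of type $B$, $C$ or $D$ and large $p$, we compute the geometric wavefront set of every Iwahori-spherical genuine representation, up to the labels of very even orbits. The answer is a finite algorithm on the Kazhdan--Lusztig--Reeder parameter, and the Satake parameter is arbitrary. For positive real Satake parameters it decides when the upper bound proved by Gao--Wang is attained. This always happens if the enhancement is trivial or the cover has degree two. On the other hand, the wavefront set can consist of arbitrarily many orbits, which disproves the one-step conjecture of Gao--Wang. Finally, in all types, the bound is attained by every constituent $\pi_S$ of a regular unramified principal series.
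\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split $p$-adic group and let
$$\mu_n\hookrightarrow \ol G\twoheadrightarrow G$$
be a Brylinski--Deligne cover. The geometric wavefront set $\WF(\pi)$ of an irreducible genuine representation $\pi$ consists of the maximal geometric nilpotent orbits that contribute to its local character expansion. Extending a conjecture of Ciubotaru--Kim \cite{CK} and Hazeltine--Liu--Lo--Shahidi \cite{HLLS} for linear groups, Gao--Liu--Lo--Shahidi \cite{GLLS} predicted that
\begin{equation}\label{E:ub}
\WF(\AZ(\pi))\le \dBV(\mca O(\phi_\pi)).
\end{equation}
Here $\AZ$ is the Aubert--Zelevinsky involution, $\mca O(\phi_\pi)$ is the nilpotent orbit of the L-parameter, and $\dBV$ is the covering Barbasch--Vogan duality.

Let $\pi=\pi(s,u,\tau)$ be Iwahori-spherical, with Kazhdan--Lusztig--Reeder parameter $(s,u,\tau)$, and suppose that $s$ is positive real. For linear groups, \eqref{E:ub} is then an equality by Ciubotaru--Mason-Brown--Okada \cite{CMBO}. For covers, Gao and Wang \cite[Theorem 1.1]{GW} proved the inequality, building on the work of Karasiewicz--Okada--Wang \cite{KOW} on theta representations. They obtained equality in type $A$ (see also \cite{GWZ}), for certain parameters in exceptional types, and for certain constituents of regular principal series. They also found that the inequality can be strict. They conjectured that $\WF(\AZ(\pi))$ is always one orbit, lying at most one step below the bound inside the image of $\dBV$ \cite[Conjecture 3.12]{GW}.

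\subsection{Main results}
We replace the inequality by an exact formula in the remaining classical types. Throughout, $p$ is assumed sufficiently large, as in \cite{GW}.

Let $G$ be of type $B_r$, $C_r$ $(r\ge2)$ or $D_r$ $(r\ge4)$, and let $Q$ be the quadratic form of the cover. Put
$$m=n/\gcd(n,Q(\alpha^\vee))\quad\text{for }\alpha=e_1-e_2.$$
Let $r^*=2r+1$ in types $B,C$ and $r^*=2r$ in type $D$. Write $\floor{x}_k$ for the largest integer $\le x$ which is even (type $C$) or congruent to $k$ modulo $2$ (types $B,D$).

Let $\sV$ be the standard orthogonal or symplectic space of the dual group, and let $N=\log u$. Decompose $\sV=\sV^+\oplus\sV^-\oplus\sV^0$ according as the eigenvalues of a lift of $s$ are positive, negative or non-real. The parts of $(s,u,\tau)$ on $\sV^\pm$ are the parameters of two graded Hecke modules $X^\pm$, see \S\ref{SS:X}. To such a module $X$ we attach integers $h_X\langle j,t\rangle$. Theorem \ref{T:growth} computes them from the parameter by an elementary recursion, without Kazhdan--Lusztig polynomials.

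An \emph{$m$-walk} is a sequence $\mathbf t=(t_k^+,t_k^-)_{0\le k\le r^*}$ in $\Z^2$ which starts at $(0,0)$ and has steps
$$(\pm1,\pm1)\ \text{ if $m$ is odd},\qquad (0,0),\ (\pm2,0),\ (0,\pm2)\ \text{ if $m$ is even}.$$
Define
\begin{equation}\label{E:phi}
\varphi_{\mathbf t}(k)=\floor{r^*-h_{X^+}\langle mk,t^+_k\rangle-h_{X^-}\langle mk,t^-_k\rangle-\rk(N^{mk}|_{\sV^0})}_k,
\end{equation}
and let $\widehat\varphi_{\mathbf t}$ be the least non-decreasing concave majorant of $\varphi_{\mathbf t}$.

\begin{thm}\label{T:main}
Let $\pi$ be any irreducible Iwahori-spherical genuine representation of a cover of type $B$, $C$ or $D$. The partitions of the orbits in $\WF(\AZ(\pi))$ are exactly those $\lambda$ for which $k\mapsto\lambda_1+\dots+\lambda_k$ is a maximal element of
$$\{\widehat\varphi_{\mathbf t}:\ \mathbf t\text{ is an $m$-walk}\}$$
for the pointwise order. Every maximal element has this form.
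\end{thm}

For positive real $s$, this yields a necessary and sufficient condition for equality in \eqref{E:ub} (Proposition \ref{P:crit}). It also gives the next two results.

\begin{thm}\label{T:eq}
Let $G$ be of type $B$, $C$ or $D$, and let $s$ be positive real. If $\tau=\mathbf 1$ or $m\le2$, then \eqref{E:ub} is an equality for $\pi(s,u,\tau)$.
\end{thm}

\begin{thm}\label{T:many}
Fix $m\ge3$ and a positive integer $M$. There is a rank $r$ such that every cover of type $B_r$, $C_r$ or $D_r$ with this value of $m$ has a representation $\pi(s,u,\tau)$, with $s$ positive real, for which $\WF(\AZ(\pi))$ contains at least $M$ orbits.
\end{thm}

So the condition $m\le2$ is sharp, and \cite[Conjecture 3.12]{GW} is false. For instance, the triple cover of ${\rm Sp}_{24}$ has a square-integrable $\pi$ with
$$\WF(\AZ(\pi))=\{(10,10,2,2),\ (10,8,6)\},$$
and both orbits are at least two steps below the bound (Example \ref{E:24}). The first examples of geometric wavefront sets with more than one orbit are due to Tsai \cite{Tsa}, for linear groups and in positive depth.

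We do not obtain a general formula in exceptional types, and Theorem \ref{T:main} does not record the labels of very even orbits. In all types, however, we remove the restrictions on $S$ and $n$ from \cite[Theorem 1.2]{GW}. This confirms an expectation of Gao--Tsai \cite{GT}.

\begin{thm}\label{T:piS}
Let $G$ have an irreducible root system of any type. For every constituent $\pi_S$ of a regular unramified principal series as in \S\ref{S:piS}, one has $\WF(\pi_S)=\dBV(\mca O(\phi_{\AZ(\pi_S)}))$.
\end{thm}

The reduction to Weyl group types follows \cite{KOW,GW} and goes back to Barbasch--Moy \cite{BM97}. For covers the lowest types do not suffice, and one needs all the extremal types of a simple module. We find them as highest weights, for varying orders of the basis, of a module over the reflection algebra of Molev--Ragoucy \cite{MR}. That module comes from the Drinfeld functor of Chen--Guay--Ma \cite{CGM}; see also Lu \cite{Lu}. The rank one change of order is a form of a computation of Molev \cite{Mol} for the twisted Yangian $Y^+(2)$. Earlier, Waldspurger \cite{Wal1,Wal2} studied extremal types of tempered modules, and wavefront sets for linear ${\rm SO}_{2r+1}$, by other methods.

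\section{Preliminaries}

\subsection{Covering groups}
We keep the assumptions of \cite[\S2]{GW}. The base field contains $\mu_n$ and has residue field of order $q$. The prime $p$ does not divide $n$ and is large enough for \cite[Theorem 2.22]{KOW}. The cover is attached to a Weyl-invariant quadratic form $Q$ on the cocharacter lattice $Y$, with trivial $\pmb\eta$. The root system $\Phi$ is irreducible, with Weyl group $W$. Put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$, and write $n_\varkappa$ for its value when $\alpha^\vee$ is short.

For a point $z$ of the reduced apartment, let $W_z\supseteq W'_z$ be the Weyl groups of
$$\Phi_z=\{\alpha:\alpha(z)\in\Z\},\qquad \Phi'_z=\{\alpha:\alpha(z)\in n_\alpha\Z\}.$$
Let $\mathbf L_z\subseteq\mathbf G$ be the subgroup of maximal rank with roots $\Phi_z$. A \emph{vertex} means a vertex of the building of $G$. For $\sigma\in\Irr(W'_z)$, let $\sigma^{\rm spe}$ be the special member of its family, and set
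$$\mca O(z,\sigma)={\rm Sat}_{\mathbf L_z}^{\mathbf G}\,\mca O_{\rm Spr}\big(j_{W'_z}^{W_z}\sigma^{\rm spe}\big).$$
The Springer correspondence sends $\mathbf 1$ to the regular orbit, and $E_{u,\eta}$ denotes a Springer representation.

We call the hyperplanes $\alpha(z)\in n_\alpha\Z$ \emph{walls}. The reflections in them generate an affine Weyl group $W'_{\rm aff}$, with closed fundamental alcove $\mathfrak A$ and Hecke algebra $\mca H_{\rm aff}$. The genuine Iwahori--Hecke algebra is an extension of $\mca H_{\rm aff}$ by diagram automorphisms, compatibly with supports; see \cite{Sav} and \cite[\S2.3, \S3.3]{GW}. This defines the parameter $(s,u,\tau)$. For $z\in\mathfrak A$, restrict $\pi^I$ to the Hecke algebra of $W'_z$ and let $q\to1$. We denote the resulting representation of $W'_z$ by $\pi_z$.

\subsection{Truncated induction and Springer correspondence}\label{SS:W}
For a sequence $\xi$, write $\xi_{\le k}=\sum_{i\le k}\xi_i$ and $\xi_{>k}=\sum_{i>k}\xi_i$. Let $\bar k\in\{0,1\}$ be the parity of $k$. A \emph{corner} of a partition $\lambda$ is either $0$ or an index $k$ with $\lambda_k>\lambda_{k+1}$. If $\varphi(k)\ge\lambda_{\le k}$ at all corners, then $\widehat\varphi(k)\ge\lambda_{\le k}$ for all $k$. If $\widehat\varphi(k)=\lambda_{\le k}$ for all $k$, then $\varphi(k)=\lambda_{\le k}$ at all corners.

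Let $W_r$ be the hyperoctahedral group. Its irreducible representations are indexed by bipartitions, with $\mathbf 1=((r);\emptyset)$ and $(\alpha;\beta)\otimes\sgn=(\beta^\top;\alpha^\top)$. In type $D$, a bipartition stands for any constituent of its restriction. The \emph{sequence} of $(\alpha;\beta)$ is $\xi=(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$. We use the standard symbol calculus \cite[\S11.4, \S\S13.2--13.3]{Car} in the following form.

\begin{enumerate}
\item[(W1)] Let $\theta=1$ in types $B,C$ and $\theta=0$ in type $D$. One obtains $(\alpha;\beta)^{\rm spe}$ by sorting the numbers $\alpha_i-i+\theta$ and $\beta_i-i$. Its sequence satisfies $\xi_{2i}\le\xi_{2i-1}+\theta$, $\xi_{2i+1}\le\xi_{2i}+1-\theta$, and
$$\xi_{\le k}=\max_{a+b=k}\big(\alpha_{\le a}+\beta_{\le b}-\floor{(a-b-\theta)^2/4}\big).$$
The sorting provides maximizers $(a,b)$ that increase with $k$.

\item[(W2)] Truncated induction of special representations, from a product of classical Weyl groups and symmetric groups acting on disjoint coordinates, adds the sequences. For a symmetric group the sequence is the partition itself.

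\item[(W3)] Let $\kappa=1,0,-1$ in types $B,C,D$ respectively. Two bipartitions have Springer orbits with the same partition $\lambda$ exactly when their multisets $\{\alpha_i-2i\}\cup\{\beta_i-2i-1-\kappa\}$ agree. The member with trivial local system is characterized by $\xi_{2i}\le\xi_{2i-1}+1+\kappa$ and $\xi_{2i+1}\le\xi_{2i}+1-\kappa$. One obtains $\lambda$ from $(2\xi_1+\kappa,2\xi_2-\kappa,2\xi_3+\kappa,\dots)$ by replacing each ascent $(l-1,l+1)$ with $(l,l)$. Hence
\begin{equation}\label{E:spr}
2\xi_{\le k}+\kappa\bar k\le\lambda_{\le k},\quad\text{with equality at the corners of }\lambda.
\end{equation}
\end{enumerate}
To see (W2), let $\xi$ be the sum of the sequences. The product of the Specht polynomials is a combination of monomials in which the exponent $k-1$ occurs $\xi_k$ times. In the span of these monomials, only the constituent with sequence $\xi$ has $b$-invariant equal to the degree.

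\subsection{Graded Hecke algebras}\label{SS:H}
Let $s_1,\dots,s_{r-1},\gamma$ be the Coxeter generators of $W_r$, where $\gamma$ changes the last sign. The algebra $\HH_r(c)=\C[W_r]\otimes\C[x_1,\dots,x_r]$ has the cross relations
$$x_is_i-s_ix_{i+1}=1,\qquad x_r\gamma+\gamma x_r=2c,$$
and each Coxeter generator commutes with the variables it fixes. A \emph{type} of a module is an irreducible $W_r$-constituent. Let $\St(k,\nu)$ be the character $s_i\mapsto-1$, $x_i\mapsto\nu+i-(k+1)/2$ of the graded Hecke algebra of ${\rm GL}_k$. We write $\times$ and $\rtimes$ for parabolic induction.

Let $c=1,\frac12,0$, and let $X$ be a simple module with real central character. Its parameter $(s,N,\tau)$ lies in ${\rm SO}_{2r+1}$, ${\rm Sp}_{2r}$, ${\rm SO}_{2r}$ respectively; in the last case we work up to ${\rm O}_{2r}$. A \emph{block} $(k,\nu)$ of $X$ is a Jordan block of $N$ of size $k$ on which $s$ has the eigenvalues $q^{\nu-(k-1)/2},\dots,q^{\nu+(k-1)/2}$. The classification \cite{KL,Lus} gives the following facts; for the first, see also \cite[\S3.3]{GW}.
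\begin{enumerate}
\item[(H1)] Every type $\sigma$ of $X$ satisfies $\mca O_{\rm Spr}(\sigma\otimes\sgn)\ge\mca O_N$. Equality holds for some types, called \emph{lowest}. They are the $E_{N,\eta}\otimes\sgn$ with $\eta$ containing $\tau$.
\item[(H2)] $X$ is a subquotient of some $\St(k_1,\nu_1)\times\dots\times\St(k_l,\nu_l)\rtimes X_0$. Here $X_0$ is simple, and its blocks have distinct sizes and $\nu=0$. The blocks of $X$ are those of $X_0$ together with the pairs $(k_i,\nu_i),(k_i,-\nu_i)$.
\end{enumerate}
For ${\rm GL}_k$, (H1) says that the transpose of the Jordan partition is a type and dominates all other types.

\subsection{The modules attached to $\pi$}\label{SS:X}
Let $G$ be of type $B$, $C$ or $D$, with the usual coordinates $z_1,\dots,z_r$ on the apartment. Put $\theta_1=1$ if $z_i=0$ is a wall and $\theta_1=0$ otherwise. Define $\theta_2$ likewise using $z_i=m/2$. The values are as follows.
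$$\begin{array}{c|ccccc}
&B,\ n_\varkappa\text{ odd}&B,\ n_\varkappa\text{ even}&C,\ n_\varkappa\text{ odd}&C,\ n_\varkappa\text{ even}&D\\ \hline
m&n_\varkappa&n_\varkappa&n_\varkappa&n_\varkappa/2&n_\varkappa\\
(\theta_1,\theta_2)&(1,0)&(1,1)&(1,1)&(1,0)&(0,0)
\end{array}$$
Let $\Gamma$ be generated by the reflections $\gamma_1,\gamma_2$ of $\R$ in $0$ and $m/2$. Then $\widetilde W=\Gamma\wr S_r$ is a Coxeter group of type $\widetilde C_r$ containing $W'_{\rm aff}$. Let $\widetilde{\mca H}$ be its Hecke algebra with parameters $q^{\theta_1},q^{\theta_2}$ at the two ends and $q$ elsewhere. It is an extension of $\mca H_{\rm aff}$ by diagram automorphisms. Choose a simple $\widetilde{\mca H}$-module $\tilde\pi$ which shares a simple $\mca H_{\rm aff}$-summand with $\pi^I$. Its central character lifts the adjoint image of $s$ to ${\rm SO}(\sV)$ or ${\rm Sp}(\sV)$.

Lusztig's reduction theorems \cite{Lus} attach to $\tilde\pi$ the following simple modules with real central character:
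\begin{itemize}
\item a module $X^\pm$ over $\HH_{r_\pm}(c_\pm)$ for each sign, where $c_\pm=(\theta_1\pm\theta_2)/2$;
\item modules $X^\zeta$ of type ${\rm GL}$, for $|\zeta|=1$ and ${\rm Im}\,\zeta>0$.
\end{itemize}
The Kazhdan--Lusztig--Reeder parametrization is compatible with Clifford theory and with this reduction \cite{Ree}. So the parameters of these modules come from restricting $(s,N)$ to the subspaces where the compact part of $s$ equals $\pm1$ or $\zeta$, removing that compact part, and taking a constituent of the restriction of $\tau$. If $c_\pm=0$, then $X^\pm$ is specified only up to the twist $(\alpha;\beta)\leftrightarrow(\beta;\alpha)$. This twist replaces $t^\pm$ by $-t^\pm$ in \eqref{E:phi} and does not affect Theorem \ref{T:main}.

As $q\to1$, the module $\tilde\pi$ deforms to a representation $\tilde\pi_1$ of $\widetilde W$, compatibly with restriction to finite parabolic subalgebras \cite[\S4]{Sol}. The irreducible representations of $\widetilde W$ are indexed by families of partitions $(\lambda^\rho)_{\rho\in\Irr(\Gamma)}$. Label the characters of $\Gamma$ by their signs on $\gamma_1,\gamma_2$, and label by $\zeta$ the two-dimensional representation in which $\gamma_1\gamma_2$ has eigenvalues $\zeta^{\pm1}$. The constituents of $\tilde\pi_1$ are the families with
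\begin{equation}\label{E:const}
(\lambda^{++};\lambda^{--})\subseteq X^+,\qquad(\lambda^{+-};\lambda^{-+})\subseteq X^-,\qquad\lambda^\zeta\subseteq X^\zeta.
\end{equation}

\section{Extremal types of graded Hecke modules}

Let $c\in\{0,\frac12,1\}$, and let $X$ be a simple $\HH_r(c)$-module with real central character. For $a,b\ge0$, put $c_{a,b}=c-(a-b)/2$ and
\begin{equation}\label{E:h}
h_X(a,b)=\min_{(\alpha;\beta)\subseteq X}\big(2\alpha_{>a}+2\beta_{>b}\big)+\floor{c_{a,b}^2}.
\end{equation}
The numbers in the introduction are $h_X\langle j,t\rangle=h_X\big(\frac{j+t}2,\frac{j-t}2\big)$.

\subsection{The rank formula}
A \emph{path} starts at $(0,0)$ and has steps $(1,0)$ and $(0,1)$. Given a bipartition $(\alpha;\beta)$, merge the two decreasing sequences
$$(\alpha_a-a/2+c)_{a\ge1},\qquad(\beta_b-b/2)_{b\ge1}$$
into one non-increasing sequence, breaking ties arbitrarily. Take a step $(1,0)$ for each term of the first sequence and a step $(0,1)$ for each term of the second. If $(\alpha;\beta)$ is a lowest type of $X$, we call the result an \emph{initial path} of $X$.

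\begin{lm}\label{L:rank}
One has $h_X(a,b)\ge\rk N^{a+b}$, with equality on every initial path. If $X$ has the lowest type $E_{N,\mathbf 1}\otimes\sgn$, with $E_{N,\mathbf 1}$ written as in {\rm(W3)}, then some initial path has $c_{a,b}\in\{0,\frac12,1\}$ at all its points.
\end{lm}
\begin{proof}
Let $(\alpha;\beta)$ be any bipartition, let $(A;B)=(\beta^\top;\alpha^\top)$, and let $N'$ lie in the Springer orbit of $(A;B)$. Put
$$\Psi(i,l)=2A_{\le i}+2B_{\le l}-(i-l)^2+2c(i-l).$$
Up to a function of $k=i+l$, this is twice the sum of the first $i$ numbers $A_e-2e$ and the first $l$ numbers $B_e-2e-2c$. By (W3) with $\kappa=2c-1$, its maximum over $i+l=k$ is the left side of \eqref{E:spr}. Now $\rk N'^j=\max_k(\lambda_{\le k}-jk)$, and this maximum is attained at a corner. Hence
$$\rk N'^j=\max_{i,l}\big(\Psi(i,l)-j(i+l)\big).$$
For $a+b=j$, the identities $\beta_{>b}=\max_i(A_{\le i}-bi)$ and $\alpha_{>a}=\max_l(B_{\le l}-al)$ give
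$$2\alpha_{>a}+2\beta_{>b}+\floor{c_{a,b}^2}=\max_{i,l}\Big(\Psi(i,l)-j(i+l)+\floor{(i-l-c_{a,b})^2}\Big).$$
This is at least $\rk N'^j$, with equality if some maximizer has $|i-l-c_{a,b}|\le\frac12$. The maximizers are given by $\beta_{b+1}\le i\le\beta_b$ and $\alpha_{a+1}\le l\le\alpha_a$, where $\alpha_0=\beta_0=\infty$. So such a maximizer exists if and only if
\begin{equation}\label{E:merge}
\beta_{b+1}-\alpha_a-\tfrac12\le c_{a,b}\le\beta_b-\alpha_{a+1}+\tfrac12.
\end{equation}
This says that $(a,b)$ lies on a path obtained by merging. The first assertion now follows from (H1).

Suppose that $(A;B)=E_{N,\mathbf 1}$ and $c_{a,b}=\frac12$. In the sequence $A_1-b,\,B_1-a,\,A_2-b,\dots$, each term exceeds its predecessor by at most $1$, by (W3). No term exceeds the one two places earlier. Hence no positive term comes after a negative one, and some maximizer has $i-l\in\{0,1\}$. Thus all points with $c_{a,b}=\frac12$ satisfy \eqref{E:merge}. They form an increasing chain, so a single initial path passes through all of them.
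\end{proof}

\subsection{The growth rule}
Write the group ring $\Z[\C]$ with basis $\sq^\nu$. Let $|\Xi|$ be the sum of the coefficients of $\Xi$, and write $\Xi\ge0$ if they are all non-negative. For $\ell\in\Z$, put $[\ell]=(\sq^{\ell/2}-\sq^{-\ell/2})/(\sq^{1/2}-\sq^{-1/2})$. Label the points of an initial path by
\begin{equation}\label{E:init}
\Xi(a,b)=\sum_{(k,\nu),\ k>a+b}\sq^\nu\,[k-a-b],
\end{equation}
where $(k,\nu)$ runs over the blocks of $X$.

Suppose that a labelled path passes through $(a,b)$, a point $P$, and $(a+1,b+1)$. Let $P'$ be the fourth vertex of this unit square. A \emph{flip} replaces $P$ by $P'$, with the label
\begin{equation}\label{E:flip}
\Xi(P')=\Xi(P)+[\ell].
\end{equation}
Here $\ell$ is the largest integer such that $\ell\equiv2c+a+b\pmod2$ and
$$\Xi(a,b)-[2]\,\Xi(P)+\Xi(a+1,b+1)-[\ell-1]\ge0.$$
Both coordinates tend to infinity along an initial path, so every point of the quadrant is reached after finitely many flips.

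\begin{thm}\label{T:growth}
{\rm(i)} For every finite path, a single type of $X$ attains the minimum in \eqref{E:h} at all points of the path.

{\rm(ii)} In any sequence of flips from an initial path, the integer $\ell$ exists at each step. Every label obtained at a point $(a,b)$ satisfies $|\Xi(a,b)|=h_X(a,b)$.
\end{thm}

\begin{eg}
Let $c=1$, let the blocks be $(3,0),(3,0),(1,0)$, and let the lowest type be $((1^3);\emptyset)$. An initial path passes through $(2,0),(3,0),(3,1)$, with labels $2,0,0$. The flip has $\ell=2$, so $h_X(2,1)=2$ although $N^3=0$. This accounts for the strict inequality for the triple cover of ${\rm Sp}_6$ in \cite[Example 3.11]{GW}.
\end{eg}

The rest of this section proves Theorem \ref{T:growth}.

\subsection{Reflection algebras}
Fix signs $\epsilon=(\epsilon_1,\dots,\epsilon_L)$ with $L\ge2$. Let $V=\C^L$ and $J={\rm diag}(\epsilon)$. Let $\mathsf P$ be the permutation operator on $V\otimes V$, and put $R(v)=(v-\mathsf P)/(v-1)$. The algebra $\mca B_\epsilon$ is generated by the coefficients of a matrix $B(v)=(b_{ij}(v))=J+O(v^{-1})$, subject to $B(v)B(-v)=1$ and
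\begin{equation}\label{E:RE}
R(v-w)B_1(v)R(v+w)B_2(w)=B_2(w)R(v+w)B_1(v)R(v-w).
\end{equation}
A \emph{highest vector} is a nonzero vector that is killed by all $b_{ij}(v)$ with $i>j$ and is an eigenvector of each $b_{jj}(v)$, with eigenvalue $\mu_j(v)$ say. Our order of indices is opposite to that of \cite{MR}. Put
$$\tilde\mu_j(v)=(2v-j+1)\mu_j(v)+\sum_{i<j}\mu_i(v),\qquad\varrho_j(y)=\epsilon_j\epsilon_{j+1}\frac{\tilde\mu_{j+1}(y+j/2)}{\tilde\mu_j(y+j/2)}.$$
Let $\mca P\subset\Z[\C]$ be the additive monoid generated by the elements $\sq^\nu+\sq^{-\nu}$. Define an injective homomorphism $\Lambda:(\Z[\C],+)\to\C(y)^\times$ by
$$\Lambda(\sq^\nu)=\frac{y-\nu+1/2}{y-\nu-1/2};\qquad\text{then}\quad\Lambda([\ell])=\frac{y+\ell/2}{y-\ell/2}.$$
We use three results of Molev--Ragoucy. Arbitrary sequences of signs are treated in \cite[\S\S3--6]{Lu}.
\begin{enumerate}
\item[(R1)] A finite-dimensional simple module has a highest vector. This vector spans the common kernel of the $b_{ij}(v)$ with $i>j$, and generates the module under the $b_{ij}(v)$ with $i<j$. Its eigenvalues determine the module \cite[Corollary 3.2, \S4.1]{MR}.
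\item[(R2)] Let $L=2$. For such a module, $\varrho_1=\Lambda(D)$ if $\epsilon_1=\epsilon_2$, and $\varrho_1=\Lambda(D)\frac{y+g}{y-g}$ otherwise. Here $D\in\mca P$. In the second case, $g\in\C$ and $\sq^{g+1/2}$ does not occur in $D$ \cite[Proposition 4.4]{MR}.
\item[(R3)] Let $A(v)$ be the upper left $j\times j$ block of $B(v)$. Let $U^{(j)}$ be the common kernel of the $b_{kl}(v)$ with $k>j\ge l$. Put
$$b^{(j)}_{kl}(v)=b_{kl}(v)+\delta_{kl}\frac{\tr A(v)}{2v-j}\qquad(k,l>j).$$
On $U^{(j)}$, the matrices $A(v)$ and $(b^{(j)}_{kl}(v+j/2))$ both satisfy \eqref{E:RE}. This is the rank reduction in the proof of the classification theorem in \cite[\S4]{MR}, iterated. It does not involve the signs.
\end{enumerate}
Taking entries of \eqref{E:RE}, one finds on $U^{(j)}$, for $k,l>j$,
$$[b_{kl}(v),A(w)]=-\delta_{kl}\frac{[A(v),A(w)]}{v^2-w^2},\qquad[\tr A(v),A(w)]=(2v-j)\frac{[A(v),A(w)]}{v^2-w^2}.$$
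Therefore
\begin{equation}\label{E:comm}
[b^{(j)}_{kl}(v),A(w)]=0\quad\text{on }U^{(j)}.
\end{equation}

\subsection{The Drinfeld functor}
We recall the functor of \cite{CGM,Lu}, with proofs in order to fix the normalization. In this subsection $c\in\C$ is arbitrary. Let $W_r$ act on $V^{\otimes r}$ by permutations, with $\gamma$ acting as $J$ on the last factor. Then $\mathbb V=V^{\otimes r}\otimes_{W_r}\HH_r(c)=V^{\otimes r}[x_1,\dots,x_r]$ is a projective right module. Put $\sF(X)=\mathbb V\otimes_{\HH_r(c)}X$.

The space $\sF(X)=V^{\otimes r}\otimes_{W_r}X$ is graded by weights $\xi\in\Z^L$. Suppose that each sign occurs at least $r$ times, and that $\epsilon_1,\dots,\epsilon_j$ consist of $a$ plus signs and $b$ minus signs. Then Schur--Weyl duality gives
\begin{equation}\label{E:SW}
\min_{\xi\text{ a weight of }\sF(X)}\xi_{>j}=\min_{(\alpha;\beta)\subseteq X}(\alpha_{>a}+\beta_{>b}).
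\end{equation}

\begin{lm}\label{L:F}
Let the index $0$ denote an auxiliary copy of $V$. The formula
$$B(v)=R_{01}(v-x_1)\cdots R_{0r}(v-x_r)\,\frac{vJ_0-c}{v+c}\,R_{0r}(v+x_r)\cdots R_{01}(v+x_1)$$
defines a surjection $\mca B_\epsilon\to{\rm End}_{\HH_r(c)}(\mathbb V)$. In particular, $\sF$ sends a simple module to a simple module or to zero.
\end{lm}
\begin{proof}
The matrix $vJ-c$ satisfies \eqref{E:RE}. Together with the Yang--Baxter equation and $R(v)R(-v)=1$, this gives the defining relations.

On $\mathbb V$, the operator $s_i-(x_i-x_{i+1})^{-1}$ is the exchange of $x_i,x_{i+1}$ followed by $\mathsf P_{i,i+1}-(x_i-x_{i+1})^{-1}$. The operator $\gamma-c/x_r$ is the sign change of $x_r$ followed by $J_r-c/x_r$. These commute with $B(v)$, by the Yang--Baxter equation and by \eqref{E:RE} for $vJ-c$ respectively.

An endomorphism of $\mathbb V$ is a matrix of polynomials whose top degree part is $W_r$-invariant. This part is a symmetric tensor in $\mathfrak a^{\otimes r}$, where $\mathfrak a$ is the algebra spanned by the $E_{ij}x^k$ with $\epsilon_i\epsilon_j=(-1)^k$. The algebra of symmetric tensors is generated by the sums $\sum_l a^{(l)}$, $a\in\mathfrak a$. The coefficient of $v^{-k-1}$ in $b_{ij}(v)$ has degree at most $k$, with degree $k$ part
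\begin{equation}\label{E:top}
(\epsilon_j+(-1)^k\epsilon_i)\sum_l\big(\delta_{ij}-E_{ji}^{(l)}\big)x_l^k.
\end{equation}
For $k=0$ one must add a constant independent of $r$. Since $L\ge2$, these elements and $1$ span a space containing all the above sums. Surjectivity follows by induction on the degree.
\end{proof}

For $r=0$ one computes
\begin{equation}\label{E:K}
\tilde\mu_j(v)=\frac{2v}{v+c}\big(\epsilon_j(v-j/2)-c_j\big),\qquad c_j:=c-\tfrac12(\epsilon_1+\dots+\epsilon_j).
\end{equation}

\begin{lm}\label{L:ind}
Let $k<L$, and let $f\in\sF(X)$ be a highest vector. Then $\sF(\St(k,\nu)\rtimes X)=\bigwedge^kV\otimes\sF(X)$, and $(e_1\wedge\dots\wedge e_k)\otimes f$ is a highest vector. Its functions $\varrho_j$ are those of $f$, except that $\varrho_k$ is multiplied by $\Lambda(\sq^\nu+\sq^{-\nu})$.
\end{lm}
\begin{proof}
Let $\Omega=\sum_{i\le k}\mathsf P_{0i}$ and $v_\pm=v-(k-1)/2\pm\nu$. By induction on $k$, the product of the first $k$ matrices $R$ acts on the quotient $V\otimes\bigwedge^kV$ as a scalar multiple of $v_--\Omega$. Since $(\Omega-1)(\Omega+k)=0$, the new matrix $B(v)$ is a scalar multiple of $(v_--\Omega)B(v)(v_+-\Omega)$.

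The stated vector is then highest. Up to the scalar, $\mu_j$ becomes $(v_--1)(v_+-1)\mu_j$ for $j\le k$, and $v_-v_+\mu_j+\mu_1+\dots+\mu_k$ for $j>k$. Hence $\tilde\mu_j$ is multiplied by $(v_--1)(v_+-1)$ for $j\le k$, and by $v_-v_+$ for $j>k$.
\end{proof}

\begin{lm}\label{L:swap}
Let $\sF(X)$ be simple, and let $1\le j<L$. Then $\varrho_j$ has the form given in {\rm(R2)} for the signs $\epsilon_j,\epsilon_{j+1}$. If these signs differ, interchange the indices $j$ and $j+1$ and pass to the new highest vector. With $y=v-j/2$, this multiplies
$$\tilde\mu_j\ \text{ by }\ -\frac{y+g+1}{y-g},\qquad\tilde\mu_{j+1}\ \text{ by }\ -\frac{y-g-1}{y+g},$$
and leaves the other $\tilde\mu_i$ unchanged.
\end{lm}
\begin{proof}
Let $f$ be the highest vector, of weight $\xi$. Let $U$ be the sum of the weight spaces for $\xi+\Z(e_j-e_{j+1})$. It lies in $U^{(j-1)}\cap U^{(j+1)}$. By (R3), the operators $b^{(j-1)}_{kl}(v+\frac{j-1}2)$ with $k,l\in\{j,j+1\}$ satisfy \eqref{E:RE} on $U$.

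By (R1), $U$ is generated from $f$ by $b_{j,j+1}$, and the kernel of $b_{j+1,j}$ in $U$ is $\C f$. So $U$ is simple. After rescaling by a scalar series \cite[Proposition 2.1]{MR}, it is a $\mca B_{(\epsilon_j,\epsilon_{j+1})}$-module. Its two series $\tilde\mu$ are $\tilde\mu_j,\tilde\mu_{j+1}$, shifted by $\frac{j-1}2$ and multiplied by that scalar. The first assertion follows from (R2).

The new highest vector is the vector of lowest weight in $U$. For $i<j$, the operator $(2v-i+1)b_{ii}+\sum_{l<i}b_{ll}$ involves only the upper left block of size $j-1$. For $i>j+1$, it is a combination of the $b^{(j+1)}_{ll}$. In both cases it commutes with $b_{j,j+1}$ on $U$, by \eqref{E:comm}, so it is scalar on $U$. This proves the last assertion and reduces us to $L=2$. Replacing $B$ by $-B$ if necessary, we may take $\epsilon=(1,-1)$.

Write $D=\sum_{i=1}^k(\sq^{\nu_i}+\sq^{-\nu_i})$ and $c'=g+\frac12$. Consider the principal series $Z=\St(1,\nu_1)\times\dots\times\St(1,\nu_k)\rtimes\mathbf 1$ of $\HH_k(c')$, and its constituent $Z'$ containing $((k);\emptyset)$. By Lemma \ref{L:ind} and \eqref{E:K}, the module $\sF(Z')$ has the same $\varrho_1$ as $U$. By (R1), the two agree up to a scalar series.

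In any module, $\prod_i(x_i-c')$ maps vectors of type $((k);\emptyset)$ to vectors of type $(\emptyset;(k))$. The central element $\prod_i(x_i^2-c'^2)$ is nonzero on $Z'$, because $\nu_i\ne\pm c'$. So $Z'$ contains $(\emptyset;(k))$. Thus the two extreme vectors of $\sF(Z')$ come from $e_1^{\otimes k},e_2^{\otimes k}\in\sF(Z)$. The factors found in the proof of Lemma \ref{L:ind} are the same for both orders of the basis. So the required ratios can be read off from \eqref{E:K} with parameter $c'$, and they are as stated.
\end{proof}

\subsection{Proof of Theorem \ref{T:growth}}
Encode a path of length $L$ by signs, with $\epsilon_j=1$ for a step $(1,0)$. We take the path long enough that each sign occurs at least $r$ times. Then $\sF(X)$ is simple, and by (R1) its highest weight $\xi$ minimizes all the $\xi_{>j}$ at once. By \eqref{E:SW}, a type which contributes this weight proves (i). Moreover, the value of $h_X$ at the $j$-th point of the path is
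$$h_j=2\xi_{>j}+\floor{c_j^2}.$$
We prove (ii) in four steps.

\emph{Step 1: second differences.} Let $\iota_j=1$ if $c_j\notin\Z$, and $\iota_j=0$ otherwise. By \eqref{E:top} and \eqref{E:K},
$$\varrho_j(y)=1+\big(2\xi_j-2\xi_{j+1}+(\epsilon_j-\epsilon_{j+1})c_j\big)y^{-1}+O(y^{-2}).$$
Compare this with Lemma \ref{L:swap}. If $\epsilon_j\ne\epsilon_{j+1}$, then $\ell:=2g+1$ is an integer congruent to $2c_{j-1}$ modulo $2$, since $|D|$ is even. So $\varrho_j=\Lambda(\sM_j-\iota_j)$, where
\begin{equation}\label{E:M}
\sM_j=\begin{cases}D+\iota_j&\text{if }\epsilon_j=\epsilon_{j+1},\\D+\iota_j+[\ell-1]&\text{otherwise.}\end{cases}
\end{equation}
The second difference of $\floor{c_j^2}$ is $(\epsilon_j-\epsilon_{j+1})c_j+\iota_j$. Therefore
\begin{equation}\label{E:deg}
|\sM_j|=h_{j-1}-2h_j+h_{j+1}.
\end{equation}

\emph{Step 2: flips.} Suppose that $\epsilon_j\ne\epsilon_{j+1}$. We have $[\ell+1]-[\ell-1]=\sq^{\ell/2}+\sq^{-\ell/2}$, the term $\sq^{\ell/2}$ does not occur in $D$, and $\iota_j\le1$. Hence $\ell$ is the largest integer of its parity with $\sM_j-[\ell-1]\ge0$. By Lemma \ref{L:swap}, interchanging the two signs has the effect
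\begin{equation}\label{E:Mflip}
\sM_j\mapsto\sM_j-[2][\ell],\qquad\sM_{j\pm1}\mapsto\sM_{j\pm1}+[\ell],
\end{equation}
and fixes the other $\sM_i$. By \eqref{E:deg}, it replaces $h_j$ with $h_j+\ell$.

\emph{Step 3: initial values.} We claim that if $h_j=\rk N^j$ for all $j$, and $N^{L-1}=0$, then
\begin{equation}\label{E:Minit}
\sM_j=\sum_{\text{blocks }(j,\nu)}\sq^\nu.
\end{equation}
Suppose first that $X=X_0$ in (H2). By Lemma \ref{L:rank}, no flip can decrease $h_j$. So $\ell\ge0$ in \eqref{E:M}, and $\iota_j=1$ if $\ell=0$. Thus $\sM_j\ge0$ in all cases. Also, $\sM_j$ is invariant under $\sq\mapsto\sq^{-1}$. By \eqref{E:deg}, $|\sM_j|$ is the number of blocks of size $j$, which is $0$ or $1$. This forces \eqref{E:Minit}.

In general, let $Z$ be the induced module in (H2), and let $N_0$ be the nilpotent element of $X_0$. Define $h_Z$ by \eqref{E:h}. By Lemmas \ref{L:ind} and \ref{L:rank}, at the $j$-th point of the path
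$$h_X\ge h_Z=h_{X_0}+2\sum_i\max(k_i-j,0)\ge\rk N_0^j+2\sum_i\max(k_i-j,0)=\rk N^j.$$
All these terms are therefore equal. So the first case applies to $X_0$. Moreover the top weight of $\sF(Z)$, which has multiplicity one, belongs to $\sF(X)$. Lemma \ref{L:ind} now gives \eqref{E:Minit}.

\emph{Step 4: conclusion.} Given a finite sequence of flips, choose $L$ so large that $N^{L-1}=0$ and all flips occur at positions $j\le L-2$. For each path in the sequence, put $\Xi_j=\sum_{j<i<L}[i-j]\sM_i$. Then
$$\Xi_{j-1}-[2]\Xi_j+\Xi_{j+1}=\sM_j.$$
Since $h_{L-1}=h_L=0$, equation \eqref{E:deg} gives $|\Xi_j|=h_j$. On the initial path, $\Xi_j$ is the label \eqref{E:init}, by Lemma \ref{L:rank} and Step 3. By Step 2, a flip at $j$ adds $[\ell]$ to $\Xi_j$ and fixes the other $\Xi_i$, and $\ell$ is the integer of \eqref{E:flip}. \qed

\section{Geometric wavefront sets for classical types}

\subsection{A first reduction}
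For positive real $s$, the following is \cite[Proposition 3.3]{GW}. Here $G$ may have any type.

\begin{prop}\label{P:red}
For every irreducible Iwahori-spherical genuine $\pi$,
$$\WF(\AZ(\pi))=\max\{\mca O(z,\sigma):\ z\in\mathfrak A\text{ a vertex},\ \sigma\subseteq\pi_z\text{ irreducible}\}.$$
\end{prop}
\begin{proof}
Put $\Pi=\AZ(\pi)$. Let $C\subseteq\mathfrak A$ be the fundamental alcove of $G$, and let $\chi_0$ be the genuine character of $\ol I$ that is trivial on $I$. Take a vertex $x$ of $C$ and $w\in W\ltimes Y$, and put $z=w^{-1}x$ and $\chi=w\chi_0$. The $\chi$-spherical Hecke algebra of the parahoric subgroup at $x$ contains the Hecke algebra of $wW'_zw^{-1}$, which acts on $\Pi^{(\ol I,\chi)}$.

By \cite[Theorem 2.22, Lemma 2.23]{KOW} and \cite[\S\S3.1--3.3]{GW}, $\WF(\Pi)$ consists of the maximal orbits $\mca O(z,\sigma)$, where $(x,w)$ varies and $\sigma\otimes\sgn$ occurs in the limit $q\to1$ of this module. That part of the argument uses no condition on $s$. Multiplying $w$ on the right by an element of $W'_{\rm aff}$, we may assume that $w^{-1}C\subseteq\mathfrak A$. Every vertex $z\in\mathfrak A$ arises in this way.

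We work in the genuine pro-$p$ Iwahori--Hecke algebra \cite{GGK}, with its idempotents $e_\chi$ and invertible standard elements $T_w$. A minimal gallery from $C$ to $w^{-1}C$ crosses no wall. Let $t$ be a simple reflection in the corresponding reduced expression, and let $\chi'$ be the character to which it is applied. Since its hyperplane is not a wall, the quadratic relation reads $T_t^2e_{\chi'}\in\C^\times e_{\chi'}$. With the braid relations, this gives
$$T_wT_{w'}T_w^{-1}e_\chi\in\C^\times T_{ww'w^{-1}}e_\chi\qquad(w'\in W'_{\rm aff}).$$
So conjugation by $T_w$ takes each standard generator of the Hecke algebra of $W'_z$ to a multiple of the corresponding generator for $wW'_zw^{-1}$. Both have eigenvalues $q$ and $-1$, so the multiple is $1$. Hence $T_w:\Pi^I\to\Pi^{(\ol I,\chi)}$ identifies the limit above with $\Pi_z$. Finally $\Pi_z=\pi_z\otimes\sgn$, by \cite{Kat} and \cite[\S2.5]{GW}.
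\end{proof}

Now let $G$ be of type $B$, $C$ or $D$. By Clifford theory, the simple $\mca H_{\rm aff}$-summands of $\pi^I$ and $\tilde\pi$ are conjugate under diagram automorphisms. These are composed of signed permutations and translations by coweights. They preserve vertices and the partition of $\mca O(z,\sigma)$. So we may compute with $\tilde\pi_1$, and move $z$ by $\widetilde W$.

A \emph{datum} $(z,\sigma)$ consists of a point $z\in\{0,\frac12,1,\dots,\frac m2\}^r$ and an irreducible constituent $\sigma$ of the restriction of $\tilde\pi_1$ to the stabilizer
$$\widetilde W_z=W_{r_0}\times\prod_{0<e<m/2}S_{r_e}\times W_{r_{m/2}}.$$
Here $r_e$ is the number of coordinates at the \emph{position} $e\in\frac12\Z$. Thus $\sigma$ consists of a bipartition at each of the two \emph{ends} $0$ and $m/2$, and a partition at every other position. The group $W'_z$ is obtained by replacing the $i$-th end factor with its subgroup of type $D$ when $\theta_i=0$. All constituents of $\sigma|_{W'_z}$ give the same partition, which we call $\lambda(z,\sigma)$.

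The group $\mathbf L_z$ has two classical factors, $\mathbf L_1$ for the integral positions and $\mathbf L_2$ for the others. Their invariants in (W3) are $(\kappa_1,\kappa_2)=(1,-1),(0,0),(-1,-1)$ in types $B,C,D$ respectively. The point $z$ is a vertex unless one of the factors is ${\rm SO}_2$.

\subsection{Some combinatorics}
A \emph{round of kind $i$} takes, at each position belonging to $\mathbf L_i$, the first row of $\sigma$ not yet taken. At an end one chooses whether to take it from $\alpha$ or from $\beta$. Empty rows are allowed. A \emph{schedule} is a sequence of $r^*$ rounds. It records only the kinds and the choices, so it can be applied to any datum.

Consider the first $k$ rounds of a schedule. Let $k_i$ be the number of them that have kind $i$. Let $t_i$ be the number of $\alpha$-rows minus the number of $\beta$-rows taken at the $i$-th end, and put $t'_i=t_i-\theta_i$. Then $t^\pm_k=t_1\pm t_2$ defines a bijection from schedules to $m$-walks. Indeed, the ends belong to different factors if $m$ is odd, and both belong to $\mathbf L_1$ if $m$ is even. For a datum, let $\Sigma_k$ be the total length of the rows taken, and put
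$$\psi(k)=2\Sigma_k-2\floor{t_1'^{\,2}/4}-2\floor{t_2'^{\,2}/4}+\kappa_1\bar k_1+\kappa_2\bar k_2.$$

\begin{lm}\label{L:psi}
Fix a datum and put $\lambda=\lambda(z,\sigma)$. Every schedule has $\psi(k)\le\lambda_{\le k}$ for all $k$. For some schedule, equality holds at all corners of $\lambda$.
\end{lm}
\begin{proof}
We have $\lambda=\lambda^1\cup\lambda^2$, where $\lambda^i$ is the orbit in $\mathbf L_i$. By (W2), its Springer representation has the sequence $\xi^i$ obtained by adding the special sequences at the positions of $\mathbf L_i$. By the table in \S\ref{SS:X}, $\mathbf L_i$ contains at most $1+\kappa_i$ ends with $\theta=1$ and at most $1-\kappa_i$ ends with $\theta=0$. So $\xi^i$ satisfies the inequalities of (W3). Now (W1) and \eqref{E:spr} give
$$\psi(k)\le\sum_i\big(2\xi^i_{\le k_i}+\kappa_i\bar k_i\big)\le\lambda^1_{\le k_1}+\lambda^2_{\le k_2}\le\lambda_{\le k}.$$
Choose the rows at the ends by the sorting in (W1). Choose the kinds by merging the parts of $\lambda^1$ and $\lambda^2$. Then the first and last inequalities are equalities. If $k$ is a corner of $\lambda$, each $k_i$ is a corner of $\lambda^i$, so the middle one is an equality too.
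\end{proof}

\begin{lm}\label{L:max}
Fix a schedule, with walk $\mathbf t$. Every datum has $\psi(k)\le\varphi_{\mathbf t}(k)$ for all $k$. For some datum, equality holds for all $k$.
\end{lm}
\begin{proof}
Let $i$ run over the possible rows, at all positions. For a row at the end $0$ or $m/2$, let $\Gamma_i$ be $\langle\gamma_1\rangle$ or $\langle\gamma_2\rangle$ respectively. Give it the trivial character for an $\alpha$-row and the sign character for a $\beta$-row. For the other rows let $\Gamma_i=1$. For $\rho\in\Irr(\Gamma)$, let $\rho^i$ be the corresponding eigenspace of $\Gamma_i$.

Integers $l_i\ge0$ with sum $r$ define a character of $\prod_i\Gamma_i\wr S_{l_i}$, trivial on the $S_{l_i}$. By Mackey's formula and Schur--Weyl duality, this character occurs in $\tilde\pi_1$ if and only if $(l_i)$ is a multidegree of
\begin{equation}\label{E:Schur}
\bigotimes_\rho\mathbb S_{\lambda^\rho}\Big(\bigoplus_i\rho^i\Big)
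\end{equation}
for some family as in \eqref{E:const}. Here $\mathbb S$ denotes a Schur functor.

In each round, twice the number of rows taken away from the ends plus the number taken at the ends equals $m$. So the sum of $\dim\rho^i$ over the rows of the first $k$ rounds is
$$\tfrac12(mk+t_k^+),\quad\tfrac12(mk-t_k^+),\quad\tfrac12(mk+t_k^-),\quad\tfrac12(mk-t_k^-),\quad mk$$
for $\rho={++},{--},{+-},{-+},\zeta$ respectively. The degree of $\mathbb S_\lambda$ along a subspace of dimension $d$ is at most $\lambda_{\le d}$. The row lengths of any datum form a multidegree of \eqref{E:Schur}. Since $t_k^\pm-2c_\pm=t_1'\pm t_2'$, we obtain
\begin{equation}\label{E:Sigma}
2\Sigma_k\le2r-\sum_\pm\Big(h_{X^\pm}\langle mk,t_k^\pm\rangle-\floor{(t_1'\pm t_2')^2/4}\Big)-\rk(N^{mk}|_{\sV^0}).
\end{equation}

We show that one datum gives equality for all $k$. The five dimensions above are non-decreasing in $k$. So Theorem \ref{T:growth}(i) provides types of $X^\pm$ that attain all the values $h_{X^\pm}\langle mk,t^\pm_k\rangle$. Take the dominant type of each $X^\zeta$. Order the rows by rounds, putting the unused rows last, and let $(l_i)$ be the multidegree of the highest weight of \eqref{E:Schur} for this order. Its partial sums over the first $k$ rounds attain the bound in \eqref{E:Sigma}.

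Let $r_e$ be the sum of the $l_i$ at position $e$; this defines $z$. Let $\sigma$ be a constituent of $\tilde\pi_1|_{\widetilde W_z}$ containing the character attached to $(l_i)$. By Young's rule, each partition in $\sigma$ dominates the corresponding sequence of $l_i$. So \eqref{E:Sigma} is an equality for all $k$.

It remains to evaluate $\psi(k)$ in the case of equality. For all integers $a,b$,
$$\floor{(a+b)^2/4}+\floor{(a-b)^2/4}-2\floor{a^2/4}-2\floor{b^2/4}=\bar a\bar b.$$
Hence $\psi(k)$ is the expression inside the brackets of \eqref{E:phi}, with $r^*$ replaced by $2r+\omega$, where $\omega=\bar t_1'\bar t_2'+\kappa_1\bar k_1+\kappa_2\bar k_2$. In type $C$ we have $\omega\in\{0,1\}$. Modulo $2$, we have $t_i\equiv k_i$ if $m$ is odd, and $t_1\equiv t_2\equiv k_1$ if $m$ is even. So in the other types $\omega$ is given by
$$\begin{array}{c|cc}
&m\text{ odd}&m\text{ even}\\ \hline
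B&\bar k_1(1-\bar k_2)&1-\bar k_2\\
D&\bar k_1\bar k_2-\bar k_1-\bar k_2&-\bar k_2
\end{array}$$
Thus $2r+\omega\in\{r^*-1,r^*\}$ in all cases. By definition, $\psi(k)$ is even in type $C$ and congruent to $k$ otherwise. Therefore $\psi(k)=\varphi_{\mathbf t}(k)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
First, data for which $z$ is not a vertex give no new maximal partitions. For such a datum $\lambda(z,\sigma)=\lambda'\cup(1,1)$, where $(1,1)$ comes from the factor ${\rm SO}_2$. Move the coordinate of that factor by $\frac12$ within $[0,\frac m2]$, to get a vertex $z'$. By the branching rule, there is a datum $(z',\sigma')$ in which $\sigma'$ is the rest of $\sigma$ with one box added. Adding a box decreases none of the sums $\xi_{\le k}$ in (W1). So $\lambda(z',\sigma')_{\le k}\ge\lambda'_{\le k}$ for all $k$, and this implies $\lambda(z',\sigma')\ge\lambda'\cup(1,1)$.

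By Proposition \ref{P:red}, the partitions of $\WF(\AZ(\pi))$ are therefore the maximal $\lambda(z,\sigma)$ over all data. Identify a partition with its function of partial sums. For each datum, the second part of Lemma \ref{L:psi} and the first part of Lemma \ref{L:max} give a walk with $\lambda(z,\sigma)\le\widehat\varphi_{\mathbf t}$. For each walk, the other two parts give a datum with $\widehat\varphi_{\mathbf t}\le\lambda(z,\sigma)$. So the two finite sets have the same maximal elements. \qed

\section{The equality and its failure}

In this section $G$ is of type $B$, $C$ or $D$, and $s$ is positive real. We may take $\sV=\sV^+$, and we write $X=X^+$ and $c=c_+$. Then $h_{X^-}\langle j,t\rangle=\floor{(t-2c_-)^2/4}$, which is non-negative and vanishes for $t\in\{0,1\}$. So only $t_k=t^+_k$ matters. A \emph{walk} now has steps $\pm1$ if $m$ is odd and steps $0,\pm2$ if $m$ is even, and
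$$\varphi_{\mathbf t}(k)=\floor{r^*-h_X\langle mk,t_k\rangle}_k.$$

\subsection{A criterion}

\begin{prop}\label{P:crit}
Let $\lambda$ be the partition of $\dBV(\mca O_u)$. Equality holds in \eqref{E:ub} if and only if some walk satisfies
$$h_X\langle mk,t_k\rangle\le r^*-\lambda_{\le k}\quad\text{at every corner $k$ of }\lambda.$$
\end{prop}
\begin{proof}
At a corner, $\lambda_{\le k}$ is even if $\lambda$ is symplectic, and congruent to $k$ if $\lambda$ is orthogonal. So the condition says that $\varphi_{\mathbf t}(k)\ge\lambda_{\le k}$ at all corners. If it holds, Theorem \ref{T:main} gives an orbit in $\WF(\AZ(\pi))$ whose partition dominates $\lambda$. The upper bound \cite[Theorem 1.1]{GW} then forces equality of orbits. Conversely, equality gives a walk with $\widehat\varphi_{\mathbf t}(k)=\lambda_{\le k}$ for all $k$, and this walk satisfies the condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:eq}]
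Let $\mathfrak p$ be the partition of $N$. The partition $d_{com}^{(m)}(\mathfrak p)$ of \cite[\S2.8]{GW} has partial sums $\dim\sV-\rk N^{mk}$. The formulas for $\dBV$ given there show in every case that $\lambda_{\le k}\le r^*-\rk N^{mk}$. By Proposition \ref{P:crit} and Lemma \ref{L:rank}, it suffices to find an initial path for which the values of $a-b$ at the points with $a+b=mk$ form a walk.

If $m\le2$, every initial path has this property. If $\tau=\mathbf 1$, then (H1) and Lemma \ref{L:rank} give an initial path on which $a-b$ stays in a set of three consecutive integers. The steps $t_{k+1}-t_k$ then have absolute value at most $2$ and the parity of $m$, as required.
\end{proof}

\subsection{Wavefront sets with many orbits}
Every bipartition $(\emptyset;\beta)$ extends to a simple $\HH_r(c)$-module, on which $x_i$ acts as $-c+\sum_{j>i}(i\,j)$. These modules appear in the work of Barbasch--Moy \cite{BM99}. Their central characters are real, so they come from representations $\pi$ with positive real $s$. We take for $\beta$ the rectangle with $d$ rows of length $K$. Then $r=Kd$ and
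\begin{equation}\label{E:rect}
h_X(a,b)=2K\max(d-b,0)+\floor{c_{a,b}^2}.
\end{equation}

\begin{eg}\label{E:24}
Consider the triple cover of ${\rm Sp}_{24}$ with $m=3$, so that $c=1$. Let $K=3$ and $d=4$. Lemma \ref{L:rank} gives $\rk N^j=25,20,16,12,9,6,4,2,1,0$ for $0\le j\le9$. So $N$ has the distinguished partition $(9,7,5,3,1)$, and $\pi$ is square-integrable. The values $\varphi_{\mathbf t}(k)$ never exceed $24$, and the first ones are as follows.
$$\begin{array}{c|cc|ccc|cccc|c}
k&1&1&2&2&2&3&3&3&3&4\\
t_k&-1&1&-2&0&2&-3&-1&1&3&0\\ \hline
\varphi_{\mathbf t}(k)&10&6&20&18&12&18&22&24&18&24
\end{array}$$
A walk with $t_2=-2$ is dominated by one starting with $0,-1,-2,-1,0$. Every other walk is dominated by one starting with $0,-1,0,1$. Hence
$$\WF(\AZ(\pi))=\{(10,10,2,2),\ (10,8,6)\}.$$
The bound is $d^{(3)}_{BV,G}(9,7,5,3,1)=(12,8,4)$. The orbit $d^{(3)}_{BV,G}(9,7,7,1,1)=(10,10,4)$ lies strictly between the bound and each of the two orbits.
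\end{eg}

\begin{proof}[Proof of Theorem \ref{T:many}]
Let $w\in\{1,2\}$ have the parity of $m$, so that $w<m$. Take $K=(d+1)^2+3$, and write $v_k=-t_k$. By \eqref{E:rect}, every walk satisfies
\begin{equation}\label{E:lin}
\varphi_{\mathbf t}(k)\le1+K(mk+v_k).
\end{equation}
Let $i$ be an integer with $d/m\le i\le2d/(m+w)$. Consider a walk which rises to $v_i=wi$ and returns to $v_{2i}=0$. By \eqref{E:rect}, it has $\varphi_{\mathbf t}(2i)=2r$ and
\begin{equation}\label{E:tent}
\varphi_{\mathbf t}(i)\ge K(m+w)i-1-(d+1)^2>1+K(mi+wi-1).
\end{equation}
Choose a partition $\lambda$ of $\WF(\AZ(\pi))$ which dominates $\varphi_{\mathbf t}$, and a walk $\mathbf t'$ with $\widehat\varphi_{\mathbf t'}(k)=\lambda_{\le k}$. The number $l$ of parts of $\lambda$ is at most $2i+1$.

Suppose that $v'_k\le wi-1$ for all $k\le l$. Then \eqref{E:lin} gives $\lambda_{\le k}\le1+K(mk+wi-1)$ at all corners, and hence for all $k$. This contradicts \eqref{E:tent}. So $v'_k\ge wi$ for some $k$ with $i\le k\le l$.

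Since $l$ is a corner, $\varphi_{\mathbf t'}(l)\ge2r$. By \eqref{E:rect}, this forces $v'_l\le2$. The steps have size at most $w$, so $l\ge2i-2$. Thus $2i-2\le l\le2i+1$, and distinct even values of $i$ give distinct orbits. Since $w<m$, the number of admissible $i$ tends to infinity with $d$.
\end{proof}

\section{The equality for all $\pi_S$}\label{S:piS}

Here $\Phi$ has any type, with simple roots $\Delta$. As in \cite[\S4]{GW}, let $\nu$ be a regular real weight such that $\Phi(\nu)=\{\alpha:\langle\nu,n_\alpha\alpha^\vee\rangle=1\}$ lies in $\Delta$. The principal series $I(\nu)$ has constituents $\pi_S$, indexed by $S\subseteq\Phi(\nu)$. The representation induced from the theta representation of the Levi subgroup $\ol M_S$ has the constituents $\pi_{S'}$ with $S'\supseteq S$, each once. Let $W^S_\nu$ be the integral Weyl group of $\nu$ in the parabolic subgroup $W(S)$. By \cite[Theorem 1.1 and (4.3)]{GW},
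\begin{equation}\label{E:S}
\WF(\pi_S)\le\dBV(\mca O(\phi_{\AZ(\pi_S)}))=\mca O_{\rm Spr}\big(j_{W^S_\nu}^W\sgn\big).
\end{equation}

Put $b_S=\sum_{w\in W(S)}w$ and $a_S=\sum_{w\in W(S)}\sgn(w)w$. Solomon \cite{Solo} showed that the left ideals $\mca D_S=\C[W]\,b_Sa_{\Delta-S}$ satisfy
\begin{equation}\label{E:Solo}
\Ind_{W(S)}^W\mathbf 1\simeq\bigoplus_{S\subseteq S'\subseteq\Delta}\mca D_{S'}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:piS}]
Let $E$ be the representation of $W$ obtained from $\pi_S^I$ as $q\to1$. By \eqref{E:Solo} and M\"obius inversion, $E$ is the sum of the $\mca D_{S'}$ with $S'\cap\Phi(\nu)=S$. In particular it contains $\mca D_S$. By \cite[Proposition 3.3]{GW}, $\mca O(z,\sigma)$ lies below some orbit of $\WF(\pi_S)$ whenever $z$ is a vertex and $\sigma\subseteq(E\otimes\sgn)|_{W'_z}$.

Choose $\nu_0$ with $\langle\nu_0,n_\alpha\alpha^\vee\rangle=1$ for all $\alpha\in\Delta$. Let $W'=\{w:w\nu_0-\nu_0\in\Z\Delta\}$ be its integral Weyl group, with simple roots $\Delta'\subseteq\Phi^+$. We first find a vertex $z$ with $W_z=W$ and $W'_z=W'$. Let $l\in\{1,2,3\}$ be the ratio of the squared root lengths. Put $l_\alpha=l$ if $l\nmid n_\varkappa$ and $\alpha$ is long, and $l_\alpha=1$ otherwise. Then $\alpha\mapsto l_\alpha n_\alpha\alpha^\vee$ extends to a linear map, and $l_\alpha$ is prime to $n_\alpha$. So the coweight defined by $\alpha(z)=l_\alpha\langle\nu_0,n_\alpha\alpha^\vee\rangle$ has the required property.

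The groups $W'\cap W(S)=W^S_\nu$ and $W'\cap W(\Delta-S)$ are standard parabolic subgroups of $W'$. They belong to disjoint subsets $S_1,S_2\subseteq\Delta'$. Suppose that $w_1\in W(S)$, $w_2\in W(\Delta-S)$ and $w_1w_2\in W'$. Then
$$(w_2\nu_0-\nu_0)-(w_1^{-1}\nu_0-\nu_0)\in\Z\Delta.$$
The first term lies in the real span of $\Delta-S$ and the second in that of $S$. So both lie in $\Z\Delta$, and $w_1,w_2\in W'$.

Consequently the $W'$-linear projection $\C[W]\to\C[W']$ sends $b_Sa_{\Delta-S}$ to $b'_{S_1}a'_{S_2}$, where primes refer to $W'$. Since $S_2\subseteq\Delta'-S_1$, the ideal $\C[W']b'_{S_1}a'_{S_2}$ maps onto $\mca D'_{S_1}$. Thus $E|_{W'}$ contains $\mca D'_{S_1}$.

The special representation $\sigma=j_{W^S_\nu}^{W'}\sgn$ occurs in $\Ind_{W'(S_1)}^{W'}\sgn$. It does not occur in $\Ind_{W'(S')}^{W'}\sgn$ for $S'\supsetneq S_1$, because its $b$-invariant is too small. By \eqref{E:Solo} for $W'$, it occurs in $\mca D'_{S_1}\otimes\sgn$. By transitivity of truncated induction, $\mca O(z,\sigma)$ is the right side of \eqref{E:S}. So \eqref{E:S} is an equality.
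\end{proof}

\end{document}
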